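# Design-Based Inference under Network Interference beyond Bernoulli Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network experiments are often completely randomized, stratified, paired or rerandomized, whereas most of their large-sample theory assumes independent assignments. We develop a theory that covers every strongly Rayleigh design. This class includes Bernoulli, complete, matched-pair and stratified randomization with arbitrary stratum sizes. The main result is a Berry–Esseen bound for sums of local functions of the assignment vector. It requires only bounds on first differences, and it grows with the square root of the neighborhood size. Under bounded total influence and nondegenerate variance, the Horvitz–Thompson estimator of the direct effect is asymptotically normal whenever the network density tends to zero, and that of the indirect effect is normal at any density. For maximum degree $D$, the approximation error is of order $(D/n)^{1/2}$ up to logarithms. For the direct effect, both the density condition and this rate are sharp. We construct valid Wald intervals, including for the global effect under stratified cluster randomization. A Gaussian coupling with exponential tails extends inference to rerandomization with polynomially many, possibly assignment-dependent, covariates. Finally, we adapt neighborhood-excluded cross-fitting to stratified designs while keeping it exactly unbiased.

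*Keywords:* Berry–Esseen bound, Complete randomization, Rerandomization, Stochastic localization, Strongly Rayleigh measure

## 1 Introduction

When units interact through a network, treating one of them can change the outcomes of others. Design-based inference handles such interference by holding the network and the potential outcomes fixed and drawing all randomness from the assignment mechanism (Hudgens and Halloran, 2008; Aronow and Samii, 2017; Leung, 2022; Yu, Zhao and Liu, 2026). Its guarantees should therefore refer to the mechanism that was actually used.

Two obstacles have stood in the way. (i) **Dependent assignments**: the usual central limit theorems treat distant units as independent, which fails as soon as the number treated is fixed. For example, the anti-conflict experiment analyzed by Leung (2022) and Yu et al. (2026) was block randomized, and both analyses approximate it by independent coin flips. Yu et al. (2026) list complete randomization and rerandomization as open directions. (ii) **Large neighborhoods**: dependency-graph bounds deteriorate quickly with the degree, and theory for dense networks has relied on smooth response functions or on bounds for higher-order interactions.

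We remove both obstacles for strongly Rayleigh designs. Suppose that each summand of an estimator depends on at most $m$ assignments, and that changing one assignment moves the summands by at most $\Lambda$ in total. We show that the estimator, with standard deviation $\sigma$, is within Kolmogorov distance
$$C\Lambda\sqrt m\,(\log n)^4/\sigma$$
of a normal law. The constant is absolute, so the bound is the same for one stratum, for $n/2$ pairs, and for any mixture of stratum sizes. No smoothness, exposure mapping or random graph model is involved.

The proof reveals the assignments gradually through Gaussian noise and shows that the remaining standard deviation of the estimator is insensitive to what has been revealed. Negative dependence controls first-order sensitivity, and the absence of complex zeros of the design's generating polynomial converts this into second-order control. The same estimate yields a Gaussian coupling whose failure probability is exponentially small, which allows conditioning on the rare events used in rerandomization.

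**Related literature.** Li and Wager (2022), Park and Wager (2026) and Yu et al. (2026) treat growing degrees under Bernoulli randomization. The closest result for dependent assignments is that of He and Tchetgen Tchetgen (2026), who combine Stein's method with a coupling built for complete randomization. Our argument applies to all strongly Rayleigh designs at once and gives the optimal dependence on the degree. Yuan, Li and Li (2026) and Zhang, Wei and Liu (2026) study rerandomization under interference, starting from independent assignments and balancing a fixed number of covariates. We allow a dependent base design and the diverging dimension that Wang and Li (2022) studied without interference.

For product measures, the scale $\Lambda\sqrt m$ was identified by Barvinok (2024), who proved a zero-free region for the moment generating function by an induction that uses independence. For strongly Rayleigh measures, Ghosh, Liggett and Pemantle (2017) and Michelen and Sahasrabudhe (2019) prove central limit theorems for counts, and Pemantle and Peres (2014) prove concentration for Lipschitz functions. We borrow stochastic localization from Eldan (2013), in the form of El Alaoui and Montanari (2022), and its use for normal approximation from Eldan, Mikulincer and Zhai (2020). Tracking the remaining variance of a martingale follows Bolthausen (1982) and Röllin (2018).

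**Organization.** Section 2 sets up the problem, and Section 3 states the two approximation theorems. Section 4 applies them to treatment effects. Section 5 covers rerandomization and cross-fitting, and Section 6 discusses limitations. The Supplementary Materials contain the proofs.

**Notation.** The constants $C,c>0$ do not depend on $n$ and may change from line to line. We take $n\ge2$. For $z\in\{0,1\}^n$, $z^{(j)}$ is $z$ with coordinate $j$ flipped. For a function $\Psi$ on $\{0,1\}^n$, let $\Delta_j\Psi=\max_z|\Psi(z)-\Psi(z^{(j)})|$ and $\mathrm{Lip}(\Psi)=\max_j\Delta_j\Psi$. The norm $\|\cdot\|$ is the Euclidean or operator norm. With $\Phi$ the standard normal distribution function,
$$d_K(F)=\sup_x\big|P\{(F-EF)/\mathrm{sd}(F)\le x\}-\Phi(x)\big|.$$

## 2 Framework

### 2.1 Neighborhood interference

There are $n$ units, with assignments $Z\in\{0,1\}^n$, fixed potential outcomes $Y_i(z)$ and observed outcomes $Y_i=Y_i(Z)$. The adjacency matrix $A$ has zero diagonal, and $A_{ij}=1$ means that $j$ may affect $i$. Let $\mathcal M_i=\{i\}\cup\{j:A_{ij}=1\}$. Let $D\ge1$ bound all in-degrees and out-degrees, and let $\rho_n=n^{-2}\sum_{i,j}A_{ij}$ be the density.

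**Assumption 1.** Each $Y_i(z)$ depends on $z$ only through $z_{\mathcal M_i}$.

We use the direct, indirect and global effects of Yu et al. (2026):
$$\tau_{\rm dir}=\frac1n\sum_i\{E(Y_i\mid Z_i=1)-E(Y_i\mid Z_i=0)\},$$
$$\tau_{\rm ind}=\frac1n\sum_{i,j}A_{ij}\{E(Y_i\mid Z_j=1)-E(Y_i\mid Z_j=0)\},\qquad \tau_{\rm gate}=\frac1n\sum_i\{Y_i(\mathbf 1)-Y_i(\mathbf 0)\}.$$
The first two depend on the design. Put $r_j=P(Z_j=1)$ and $w_j=(Z_j-r_j)/\{r_j(1-r_j)\}$. The Horvitz–Thompson estimators are $\hat\tau_*=n^{-1}\sum_i\omega_{*,i}Y_i$, where
$$\omega_{{\rm dir},i}=w_i,\qquad \omega_{{\rm ind},i}=\sum_jA_{ij}w_j,\qquad \omega_{{\rm gate},i}=\frac{1\{Z_{\mathcal M_i}=\mathbf 1\}}{P(Z_{\mathcal M_i}=\mathbf 1)}-\frac{1\{Z_{\mathcal M_i}=\mathbf 0\}}{P(Z_{\mathcal M_i}=\mathbf 0)}.$$
They are unbiased under any design for which the denominators are positive.

### 2.2 Strongly Rayleigh designs

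**Definition 1** (Borcea, Brändén and Liggett, 2009). A design is *strongly Rayleigh* if its generating polynomial $E\prod_jx_j^{Z_j}$ is nonzero whenever every $x_j$ has positive imaginary part.

**Example 1** (Stratified randomization). Fix any partition into strata, and independently treat a uniformly chosen subset of fixed size in each. The generating polynomial is proportional to a product of elementary symmetric polynomials, so the design is strongly Rayleigh. Complete randomization, matched pairs and permuted blocks are special cases.

**Example 2** (Unequal probabilities). Bernoulli designs with arbitrary probabilities and determinantal designs with symmetric kernels are strongly Rayleigh (Borcea et al., 2009). So are conditional Poisson and Sampford sampling (Brändén and Jonasson, 2012).

**Assumption 2.** The design is strongly Rayleigh, and $\underline r\le r_j\le1-\underline r$ for a constant $\underline r>0$.

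A central limit theorem without interference is not a sufficient substitute. Split the units into triples, draw one fair sign $S$, and in each triple independently draw the signs $2Z_i-1$ uniformly subject to having product $S$. Linear statistics obey the usual central limit theorem. Yet if $Y_i$ is the product of the other two signs in its triple, then $\hat\tau_{\rm dir}=2S$.

## 3 Normal approximation for local statistics

**Definition 2.** A function $F$ on $\{0,1\}^n$ is *$(m,\Lambda)$-local* if it is a finite sum $F=\sum_if_i$ in which each $f_i$ depends on at most $m\ge1$ coordinates and $\max_j\sum_i\Delta_jf_i\le\Lambda$.

Neither the number of summands nor the overlap between their neighborhoods is restricted.

**Theorem 1.** Let $Z$ be strongly Rayleigh, and let $F=F(Z)$ be $(m,\Lambda)$-local with variance $\sigma^2>0$.

(i) For an absolute constant $C$,
$$d_K(F)\le C\,\frac{\Lambda\sqrt m\,(\log n)^4}{\sigma}.$$

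(ii) Along any sequence with $n\to\infty$, $m=o(n)$ and $\sigma^2\gtrsim n\Lambda^2$, we have $d_K(F)\to0$.

One always has $\sigma^2\le n\Lambda^2$. Part (i) allows the variance to be much smaller than this, and part (ii) removes the logarithm when it is not.

**Theorem 2.** Let $Z$ be strongly Rayleigh. Let $W=W(Z)\in\mathbb R^p$ have mean zero and identity covariance, and suppose that $a^\top W$ is $(m,\Lambda)$-local for every unit vector $a$. There are absolute constants $C,c$ such that, whenever
$$p+\log n\le x\le \frac{c}{\Lambda\sqrt m\,(\log n)^2},$$
$W$ can be coupled with $\xi\sim\mathcal N(0,I_p)$ so that
$$P\big\{\|W-\xi\|>Cx\,(\Lambda\sqrt m)^{1/2}\log n\big\}\le Ce^{-x}.$$

## 4 Inference for treatment effects

### 4.1 Asymptotic normality

**Assumption 3.** For all $i$, $j$ and $z$: $|Y_i(z)|\le C$, $\sum_k\Delta_kY_i\le C$ and $\sum_k\Delta_jY_k\le C$.

Thus each unit receives and exerts bounded total influence. Assumptions 3(iii) and 5 of Yu et al. (2026) imply this condition. Put $D_{\rm dir}=1$ and $D_{\rm ind}=D$.

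**Theorem 3.** Let $*\in\{{\rm dir},{\rm ind}\}$. Under Assumptions 1–3 and $\mathrm{var}(\hat\tau_*)\gtrsim D_*^2/n$:

(i) $d_K(\hat\tau_*)\le C(D/n)^{1/2}(\log n)^4$;

(ii) $d_K(\hat\tau_{\rm dir})\to0$ if $\rho_n\to0$;

(iii) $d_K(\hat\tau_{\rm ind})\to0$, with no condition on the density.

Even for Bernoulli randomization, Theorem 3 dispenses with the bounds on higher-order interaction coefficients in Yu et al. (2026), and with their conditions on the second-order network. For the direct effect it cannot be improved, apart from the logarithm in (i).

**Theorem 4.** There is $k_0$ with the following property. For every $k\ge k_0$ and every multiple $n$ of $2k$, there are a regular network of degree $D=2k-1$ and outcomes satisfying Assumptions 1 and 3, with absolute constants, such that
$$\mathrm{var}(\hat\tau_{\rm dir})\asymp1/n,\qquad d_K(\hat\tau_{\rm dir})\ge c\,(D/n)^{1/2}$$
under both a matched-pair design and Bernoulli$(1/2)$ randomization.

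Theorem 1 also applies without Assumption 3. If the outcomes are merely bounded, then $n\hat\tau_{\rm dir}$ is $(D+1,CD)$-local under Assumptions 1–2. It is therefore asymptotically normal when $\mathrm{var}(\hat\tau_{\rm dir})\gtrsim1/n$ and $D^3(\log n)^8=o(n)$.

For the global effect, let $M\ge2$ clusters be assigned by a strongly Rayleigh design, and regard the estimator as a function of the $M$ cluster assignments. Suppose that each $\mathcal M_i$ meets at most $m$ clusters and that each cluster meets at most $s$ of the sets $\mathcal M_i$. If the outcomes are bounded and the exposure probabilities are at least $\pi$, then $n\hat\tau_{\rm gate}$ is $(m,Cs/\pi)$-local, and so
$$d_K(\hat\tau_{\rm gate})\le \frac{Cs\sqrt m\,(\log M)^4}{\pi\,n\,\mathrm{sd}(\hat\tau_{\rm gate})}.$$

### 4.2 Wald intervals

We give a standard error $\widehat{\rm se}$ in each of three settings. Let $M\to\infty$ be the number of randomized units, so $M=n$ except in cluster designs.

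**(A) Bounded neighborhoods, any of the three effects.** Let $T_i$ collect the at most $m$ randomized assignments that determine $f_i=\omega_{*,i}Y_i$, and let each assignment appear in at most $s$ of the $T_i$. Write $\pi_i$ and $\pi_{ik}$ for the marginal and joint laws of the $T_i$. The estimator of Aronow and Samii (2017) is
$$n^2\widehat{\rm se}^2=\Big[\sum_{i,k}\Big\{1-\frac{\pi_i(T_i)\pi_k(T_k)}{\pi_{ik}(T_i,T_k)}\Big\}f_if_k+\sum_{i,k}f_i^2\sum_{t:\,\pi_{ik}(T_i,t)=0}\pi_k(t)\Big]_+ .$$
Assume a strongly Rayleigh design, Assumption 1, bounded $m$ and $f_i$, and $\mathrm{var}(\hat\tau_*)\gtrsim Ms^2/n^2$. Assume also that every pattern of at most $2m$ assignments has probability either zero or at least $c$. This last condition holds for all stratified designs with treated fractions in $[\underline r,1-\underline r]$.

**(B) Dense networks, indirect effect.** Assume the conditions of Theorem 3 and $D\to\infty$. Set
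$$n^2\widehat{\rm se}^2=Y^\top A\,\mathrm{cov}(w)\,A^\top Y.$$

**(C) Dense networks, direct effect.** Assume the conditions of Theorem 3(ii) and $\sum_{i\ne j}(\Delta_jY_i)^2=o(n)$, where the sum is over all ordered pairs. Suppose that a constant $L$ is known with $\sum_{i:i\ne j}\Delta_jY_i\le L$ for all $j$. Set
$$\widehat{\rm se}=\frac1n\Big(\lambda\sum_iw_i^2Y_i^2\Big)^{1/2}+\frac{L}{\underline r\sqrt n},$$
where $\lambda\le2$ is the largest eigenvalue of the correlation matrix of $Z$.

**Theorem 5.** In each of (A), (B) and (C), $\widehat{\rm se}=O_P\{\mathrm{sd}(\hat\tau_*)\}$. For every $\epsilon>0$ there is $c_\epsilon>0$ such that eventually
$$P\{\widehat{\rm se}<(1-\epsilon)\,\mathrm{sd}(\hat\tau_*)\}\le2e^{-c_\epsilon M}.\tag{1}$$
The interval $\hat\tau_*\pm z_{1-\alpha/2}\widehat{\rm se}$ has asymptotic coverage at least $1-\alpha$. In (B), $\widehat{\rm se}/\mathrm{sd}(\hat\tau_{\rm ind})\to1$ in probability and the coverage tends to $1-\alpha$.

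Setting (A) justifies the Aronow–Samii interval for stratified and paired cluster designs, with no sign condition on the potential outcomes. In (C), the bound $L$ takes the place of the sign condition needed by Yu et al. (2026).

## 5 Rerandomization and covariate adjustment

### 5.1 Rerandomization

Let $U=U(Z)\in\mathbb R^p$ be a vector of imbalances with mean zero and identity covariance under a strongly Rayleigh base design. It may be nonlinear in $Z$, as when one balances covariates of treated neighbors. Rerandomization redraws $Z$ until $U\in\mathcal A$ (Morgan and Rubin, 2012). We let $\mathcal A$ be any symmetric convex set that contains the centered ball of radius $\varrho\in(0,1]$.

The estimand, the weights and all moments refer to the base design. Let $F=(\hat\tau_*-\tau_*)/\mathrm{sd}(\hat\tau_*)$, $\beta=\mathrm{cov}(U,F)$ and $R^2=\|\beta\|^2$. For independent $\xi_0\sim\mathcal N(0,1)$ and $\xi\sim\mathcal N(0,I_p)$, put $\zeta=(1-R^2)^{1/2}\xi_0+\beta^\top\xi$.

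**Theorem 6.** Suppose that $F$ and all $a^\top U$ with $\|a\|=1$ are $(m,\Lambda)$-local, that $R^2\le1-c$, and that
$$\gamma_n=p^2(\Lambda\sqrt m)^{1/2}(\log n)^2/\varrho\to0.$$
Then, for large $n$,
$$\sup_t\big|P(F\le t\mid U\in\mathcal A)-P(\zeta\le t\mid\xi\in\mathcal A)\big|\le C\gamma_n.$$
Moreover, the intervals of Theorem 5 keep asymptotic coverage at least $1-\alpha$ under rerandomization.

The limit has the form found by Li, Ding and Rubin (2018) without interference. As an example, take the setting of Theorem 3, with $U=\sum_jx_j(Z_j-r_j)$, $\max_j\|x_j\|^2=O(p/n)$ and $\mathcal A$ the unit ball. The rate condition becomes $p^9D(\log n)^8=o(n)$. If also $p\to\infty$, then $\mathrm{var}(\beta^\top\xi\mid\xi\in\mathcal A)\le1/p\to0$, so the estimator attains the variance factor $1-R^2$ of perfect balance.

### 5.2 Neighborhood-excluded cross-fitting under stratified randomization

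In a stratified design, the assignments outside a fold reveal the treated counts inside it. We therefore combine the exclusion rule of Yu et al. (2026) with conditioning on these counts, an idea used without interference by Lu, Shi, Liu and Ding (2025). Let $A_{\rm dir}=I$ and $A_{\rm ind}=A$, so that $n\hat\tau_*=w^\top A_*^\top Y$. Choose a number of folds $K$ and a size threshold $s_n$.

1. Independently of $Z$, give an independent uniform fold label to each stratum of size below $s_n$ and to each unit of the other strata. Call the folds $\mathcal I_1,\ldots,\mathcal I_K$.
2. For each $k$, fit predictions $\hat y^{(k)}\in\mathbb R^n$ from the covariates and the data $\{(Y_i,Z_{\mathcal M_i}):\mathcal M_i\cap\mathcal I_k=\varnothing\}$.
3. Let $\bar w_j$ average $w$ over the units that share the stratum and fold of $j$. Report
$$\hat\tau_*^{\rm adj}=\hat\tau_*-\frac1n\sum_k\sum_{j\in\mathcal I_k}(w_j-\bar w_j)\,(A_*^\top\hat y^{(k)})_j.$$

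Each unit is retained for training with probability at least $(1-1/K)^{D+1}$. For a fixed vector $y^{\rm ora}$ with bounded entries, let $\hat\tau_*^{\rm ora}$ be $\hat\tau_*$ computed from $Y-y^{\rm ora}$, and define the prediction error
$$\mathcal E_n=\frac1{nD_*^2}\,E\sum_k\sum_{j\in\mathcal I_k}\{A_*^\top(\hat y^{(k)}-y^{\rm ora})\}_j^2 .$$

**Theorem 7.** Under Assumptions 1–2 and any stratified design, $E\hat\tau_*^{\rm adj}=\tau_*$ for every prediction algorithm with integrable output, and
$$E(\hat\tau_*^{\rm adj}-\hat\tau_*^{\rm ora})^2\le C\,\frac{D_*^2}{n}\Big(K\mathcal E_n+\frac K{s_n}\Big).$$
Suppose that $K\mathcal E_n+K/s_n\to0$ and that the conditions of Theorem 5 hold for $Y-y^{\rm ora}$. Then its coverage conclusions hold for $\hat\tau_*^{\rm adj}$, with $\widehat{\rm se}$ computed from $Y-\hat y$ for any $\hat y$ satisfying $\|\hat y-y^{\rm ora}\|^2=o_P(n)$.

## 6 Discussion

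Normal approximation under network interference does not need independent assignments. Under every strongly Rayleigh design it holds in the same range of densities as under Bernoulli randomization, and first differences of the outcomes are all that must be controlled.

Several questions remain. We do not know whether the logarithm in Theorem 1(i) can be removed. The exponent of $p$ in Theorem 6 is unlikely to be sharp, and the intervals there do not exploit the gain from balance. The dense-network interval for the direct effect needs the bound $L$. Finally, multi-arm randomization, minimization and the Gram–Schmidt walk are not covered.

## Supplementary Materials

### S1 Properties of the design

We use three results of Borcea et al. (2009).

- The strongly Rayleigh property is preserved by conditioning on coordinates and by reweighting with $e^{h^\top z}$ for real $h$.
- It implies negative association: increasing functions of disjoint sets of coordinates have nonpositive covariance (their Theorem 4.9).
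- Every strongly Rayleigh law on $\{0,1\}^n$ is a marginal of a strongly Rayleigh law on $\{0,1\}^{2n}$ that is *homogeneous*, meaning that $\sum_jZ_j$ is constant (their Theorem 4.2).

Adding coordinates does not affect locality. In Sections S1–S4 we therefore work with a homogeneous law on $2n$ coordinates, while $F$ and $W$ depend only on the first $n$.

We also use Theorem 1.1 of Anari, Liu, Oveis Gharan and Vinzant (2019), which covers homogeneous strongly Rayleigh laws. If $\sum_jZ_j=k$, the chain that deletes a uniformly chosen treated unit and resamples $Z$ given the remainder has spectral gap at least $1/k$.

**Lemma S1.** Let $Z$ be strongly Rayleigh, $v_j=\mathrm{var}(Z_j)$ and $\mathrm{Lip}(\Psi)\le\Lambda$.

(a) $|\mathrm{cov}(Z_j,\Psi)|\le2\Lambda v_j\le\Lambda/2$, and $|\mathrm{cov}\{Z_j,(\Psi-E\Psi)^2\}|\le2\Lambda\,\mathrm{sd}(\Psi)$.

(b) $\mathrm{cov}(Z)\preceq2\,\mathrm{diag}(v_j)\preceq I/2$. Hence $\|\mathrm{cov}(Z,\Psi)\|^2\le\mathrm{var}(\Psi)/2$.

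(c) $\mathrm{var}\{E(\Psi\mid Z_S)\}\le4\Lambda^2\sum_{j\in S}v_j\le|S|\Lambda^2$. If $\Psi$ depends on $k$ coordinates, then $P(|\Psi-E\Psi|>t)\le2e^{-t^2/(2k\Lambda^2)}$.

(d) $\mathrm{var}(\Psi)\le\sum_jE\{\Psi(Z)-\Psi(Z^{(j)})\}^2$.

*Proof.* Parts (a) and (c) follow Pemantle and Peres (2014). Assume $v_j>0$ and $E\Psi=0$. By negative association, the law of $Z_{-j}$ given $Z_j=0$ stochastically dominates its law given $Z_j=1$. By Strassen's theorem and homogeneity, there are coupled draws $X$ given $Z_j=1$ and $X'$ given $Z_j=0$ that differ in exactly two coordinates. This gives the first bound in (a). The second covariance is at most
$$2\Lambda v_j\{E|\Psi(X)|+E|\Psi(X')|\}\le2\Lambda E|\Psi|.$$

For (b), the rows of $\mathrm{cov}(Z)$ sum to zero and its off-diagonal entries are nonpositive, so $2\,\mathrm{diag}(v_j)-\mathrm{cov}(Z)$ is diagonally dominant. The last claim is the Cauchy–Schwarz inequality.

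For (c), reveal the coordinates one at a time. By the same coupling, each martingale increment is $Z_j-E(Z_j\mid\text{past})$ times a predictable factor of absolute value at most $2\Lambda$. Sum the variances for the first claim, and apply the Azuma–Hoeffding inequality for the second.

For (d), let $J$ be the deleted unit. The spectral gap gives
$$\mathrm{var}(\Psi)\le k\,E\,\mathrm{var}\{\Psi(Z)\mid Z^{(J)}\}\le k\,E\{\Psi(Z)-\Psi(Z^{(J)})\}^2=\sum_jE\big[Z_j\{\Psi(Z)-\Psi(Z^{(j)})\}^2\big].\qquad\square$$

For a complex vector $h$, define
$$E_h\Psi=E(\Psi e^{h^\top Z})/E(e^{h^\top Z}).$$
By homogeneity, the generating polynomial is nonzero whenever its arguments lie in a common open half-plane bounded by a line through the origin. This is the sector stability of Alimohammadi, Anari, Shiragur and Vuong (2021). Hence $E_h\Psi$ is holomorphic on $\|\mathrm{Im}\,h\|_\infty<\pi/2$, with
$$\partial_jE_h\Psi=E_h(Z_j\Psi)-E_hZ_j\,E_h\Psi.$$
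For real $h$, Lemma S1 applies to $E_h$. The cosine bound below parallels Barvinok's (2024) bound for product measures.

**Lemma S2.** Let $f$ depend on $k\ge1$ coordinates.

(a) If $\|\mathrm{Im}\,h\|_\infty\le y<\pi/2$, then $|E_hf|\le(\cos y)^{-k}\|f\|_\infty$.

(b) If $h$ is real and $\theta$ is complex with $\|\theta\|_\infty\le c/\sqrt k$, then $|E_{h+\theta}f|^2\le2E_h|f|^2$.

*Proof.* Take a coordinate $j$ on which $f$ depends. If $Z_j$ is constant, discard it. Otherwise write the generating polynomial as $p_0+x_jp_1$, evaluated at $x=e^h$. The polynomials $p_0$ and $p_1$ belong to conditional laws, which are homogeneous and strongly Rayleigh, so both are nonzero. With $\kappa=x_jp_1/p_0$,
$$E_hf=q_0E_h(f\mid Z_j=0)+q_1E_h(f\mid Z_j=1),\qquad q_0=\frac1{1+\kappa},\quad q_1=\frac\kappa{1+\kappa}.$$
The root $-p_0/p_1$ in the variable $x_j$ cannot lie in a common open half-plane with the other arguments. Its argument therefore has modulus at least $\pi-y$. Hence $|\arg(p_1/p_0)|\le y$ and $|\arg\kappa|\le2y$. It follows that $|q_0|+|q_1|\le1/\cos y$, and induction on $k$ proves (a).

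For (b), the function $u\mapsto\log\kappa(h+u\theta/\|\theta\|_\infty)$ is holomorphic on $|u|\le1$, and its imaginary part is bounded by 2. The Borel–Carathéodory inequality gives $|\log\kappa(h+\theta)-\log\kappa(h)|\le8\|\theta\|_\infty$ when $\|\theta\|_\infty\le1/2$. Write $q_t$ for the values at $h+\theta$ and $\bar q_t$ for those at $h$. For small $\|\theta\|_\infty$ we get $|q_1-\bar q_1|\le C\|\theta\|_\infty\bar q_0\bar q_1$, and so
$$\frac{|q_0|^2}{\bar q_0}+\frac{|q_1|^2}{\bar q_1}=1+\frac{|q_1-\bar q_1|^2}{\bar q_0\bar q_1}\le1+C\|\theta\|_\infty^2 .$$
Induction and the Cauchy–Schwarz inequality give $|E_{h+\theta}f|^2\le(1+C\|\theta\|_\infty^2)^kE_h|f|^2$. $\square$

### S2 Sensitivity of the conditional variance

In Sections S2 and S3, rescale so that $\Lambda=1$, and write $\ell=\log n$. Subtracting $f_i(\mathbf 0)$ from each $f_i$, we may assume $\sum_i\|f_i\|_\infty\le n$. Define
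$$g(h)=E_hF,\qquad V(h)=E_hF^2-g(h)^2,\qquad G(h)=\|\nabla g(h)\|^2 .$$
For real $h$, Lemma S1 gives
$$|\partial_jg|\le1/2,\qquad G\le V/2,\qquad V\le n.\tag{2}$$

Fix a real $h$, draw $Z$ from the law $E_h$, and let $B$ be an independent standard Brownian motion. Put
$$H_t=h+t(Z-\tfrac12\mathbf 1)+B_t,$$
with natural filtration $\mathcal F_t$. Since $\|z-\frac12\mathbf 1\|$ is constant on the cube, Bayes' formula gives $E(\Psi\mid\mathcal F_t)=E_{H_t}\Psi$. By the innovation theorem,
$$dH_t=(E_{H_t}Z-\tfrac12\mathbf 1)\,dt+d\tilde B_t$$
for an $\mathcal F_t$-Brownian motion $\tilde B$. The processes $g_t=g(H_t)$ and $E_{H_t}F^2$ are martingales. With $V_t=V(H_t)$, Itô's formula therefore gives
$$dg_t=\nabla g^\top d\tilde B_t,\qquad dV_t=\nabla V^\top d\tilde B_t-G\,dt.\tag{3}$$
The sign of $H_{T,j}-h_j$ recovers $Z_j$ except with probability $\Phi(-\sqrt T/2)\le e^{-T/8}$. Thus $E\,\mathrm{var}(Z_j\mid\mathcal F_T)\le e^{-T/8}$, and Lemma S1(c) yields
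$$E(F-g_T)^2=EV_T\le4ne^{-T/8}.\tag{4}$$

The next proposition is the key estimate.

**Proposition S1.** For all real $h$, $\|\nabla V(h)\|^2\le\Theta^2V(h)$, where $\Theta=C\sqrt m\,\ell^2\ge1$.

*Proof.* **Step 1: from first to second derivatives.** Let $\psi$ be $g$ or $V$, and suppose that $|\partial_j\psi|\le b$ at all real points and for all $j$, where $b\ge1/2$. We claim that at all real points
$$\max_j\sum_k|\partial_j\partial_k\psi|\le Cb\sqrt m\,\ell.\tag{5}$$

Expand $\partial_j\psi$ using $F=\sum_if_i$. Each term is a product of expectations $E_h$ of functions that depend on at most $3m$ coordinates in total. Take $y=m^{-1/2}$, so that $\cos y\ge e^{-y^2}$. Lemma S2(a) gives $|\partial_j\psi|\le6e^3n^2$ whenever $\|\mathrm{Im}\,h\|_\infty\le y$. This is at most $be^{L_0}$ for some $L_0=C\ell\ge1$.

For real $h$ and a sign vector $a$, let $\phi(u)=\partial_j\psi(h+ua)$. The three-lines theorem gives $|\phi(u)|\le b\exp(L_0|\mathrm{Im}\,u|/y)$ on the strip $|\mathrm{Im}\,u|\le y$. Cauchy's estimate on the circle of radius $y/L_0$ gives $|\phi'(0)|\le ebL_0/y$. Maximizing over $a$ proves (5).

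Applying (5) to $g$ and using (2), we obtain
$$|\partial_jG|\le2\sum_k|\partial_j\partial_kg|\,|\partial_kg|\le C\sqrt m\,\ell.\tag{6}$$

**Step 2: the first derivative of $V$.** By (3),
$$V(h)=\int_0^TE\,G(H_t)\,dt+E\,V(H_T).$$
The starting point $h$ enters both the path and the law of $Z$. So for $\psi\in\{G,V\}$,
$$\frac{\partial}{\partial h_j}E\,\psi(H_t)=E\,\partial_j\psi(H_t)+\mathrm{cov}\{Z_j,\psi(H_t)\}.$$
Given $B_t$, the variable $G(H_t)$ is a function of $Z$ with Lipschitz constant at most $Ct\sqrt m\,\ell$, by (6). Lemma S1(a) therefore bounds the derivative of $E\,G(H_t)$ by $C(1+t)\sqrt m\,\ell$.

Next, $\partial_jV=E_h\{(Z_j-E_hZ_j)(F-g)^2\}$, so $|\partial_jV|\le V$. The derivative of $E\,V(H_T)$ is thus at most $2EV_T$ in absolute value. Taking $T=8\log(4n)$ and using (4), we get $|\partial_jV|\le C\sqrt m\,\ell^3$ at all real points.

**Step 3: positivity.** Apply (5) to $V$. The Hessian is symmetric, so $\|\nabla^2V\|\le K_0:=Cm\ell^4$ everywhere. Since $V\ge0$,
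$$0\le V\{h-\nabla V(h)/K_0\}\le V(h)-\|\nabla V(h)\|^2/(2K_0).\qquad\square$$

### S3 Proof of Theorem 1

Start the process at $h=0$, so that $g_0=EF$ and $V_0=\sigma^2\le n$.

**Part (i).** Let $\delta=d_K(F)$, $T=8\log(4n^2)$ and $\epsilon\ge\Theta$. Fix $x$ and put
$$u(a,v)=\Phi\{(x-a)/s\},\qquad s=(v+\epsilon^2)^{1/2}.$$
Then $u_v=u_{aa}/2$, so the terms involving $G$ cancel in Itô's formula:
$$E\,u(g_T,V_T)-u(EF,\sigma^2)=E\int_0^T\Big(u_{av}\,\nabla g^\top\nabla V+\tfrac12u_{vv}\|\nabla V\|^2\Big)dt.\tag{7}$$
Direct differentiation gives
$$|u_{av}|\le\frac{C}{s^2(s+|x-a|)},\qquad|u_{vv}|\le\frac{C}{s^3(s+|x-a|)}.$$
By (2) and Proposition S1, $|\nabla g^\top\nabla V|\le\Theta s^2$ and $\|\nabla V\|^2\le\Theta^2s^2\le\Theta s^3$. The integrand in (7) is therefore at most $C\Theta/(s+|x-g_t|)$ in absolute value.

We have $E(\epsilon+|F-x|\mid\mathcal F_t)\le\sqrt2\,(s+|x-g_t|)$. By Jensen's inequality, (7) is at most $C\Theta T\,E(\epsilon+|F-x|)^{-1}$ in absolute value. The function $(\epsilon+|\cdot-x|)^{-1}$ has total variation $2/\epsilon$, so comparison with a normal variable gives
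$$E(\epsilon+|F-x|)^{-1}\le\frac{1+\log(1+\sigma/\epsilon)}\sigma+\frac{2\delta}\epsilon\le\frac{C\ell}\sigma+\frac{2\delta}\epsilon .$$

Let $\xi$ be an independent standard normal. Then $u(g_T,V_T)$ is the average of $u(g_T+V_T^{1/2}\xi,0)$ over $\xi$. The function $u(\cdot,0)$ is 1-Lipschitz because $\epsilon\ge1$. So (4) gives
$$|E\,u(g_T,V_T)-E\,u(F,0)|\le2(EV_T)^{1/2}\le2/\sigma.$$
Write $\mathcal D(x)=P(F\le x)-\Phi\{(x-EF)/\sigma\}$. We have shown that
$$\sup_x|E\,\mathcal D(x-\epsilon\xi)|\le C\Theta T(\ell/\sigma+\delta/\epsilon)+2/\sigma.\tag{8}$$

It remains to remove the smoothing. Suppose $\sup\mathcal D=\delta$; the other case is symmetric. For $t\ge0$, monotonicity gives $\mathcal D(x_0+t)\ge\mathcal D(x_0)-t/\sigma$. Take $x=x_0+2\epsilon$, let $\mathcal D(x_0)\to\delta$, and split according to whether $|\xi|\le2$. This shows that the left side of (8) is at least $0.9\,\delta-4\epsilon/\sigma$.

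Choose $\epsilon=C'\Theta T$, with $C'$ large enough to absorb the term in $\delta$ on the right of (8). Then $\delta\le C\Theta T\ell/\sigma\le C\sqrt m\,\ell^4/\sigma$.

**Part (ii).** Let $a$ and $b$ be real vectors with entries in $[-1,1]$. For a function $f$ of $k$ coordinates, Lemma S2(b) and Cauchy's estimate give
$$|a^\top(\nabla^2E_hf)\,b|\le Ck\,(E_hf^2)^{1/2}.\tag{9}$$
Fix $h$ and a summand $f_i$. Order its coordinates by decreasing $\Delta_jf_i$, and put $S_i=\sum_j\Delta_jf_i$. Let $f^{[k]}$ be the conditional expectation of $f_i$, under this fixed $E_h$, given the first $k$ coordinates. Lemma S1(d), applied conditionally, gives
$$E_h(f_i-f^{[k]})^2\le\sum_{j>k}(\Delta_jf_i)^2\le S_i^2/(k+1).$$
Decompose $f_i-f^{[0]}$ into the differences $f^{[2^l]}-f^{[\lfloor2^{l-1}\rfloor]}$ for $0\le l\le\lceil\log_2m\rceil$. The $l$th difference depends on $2^l$ coordinates and has $L^2$ norm at most $CS_i2^{-l/2}$. Apply (9) to each, and sum over $l$ and $i$. Since $\sum_iS_i\le n$, we get $\|(\nabla^2g)a\|_1\le Cn\sqrt m$.

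We also have
$$\{(\nabla^2g)a\}_j=\tfrac14\,\partial_j\{\mathrm{var}_h(F+a^\top Z)-\mathrm{var}_h(F-a^\top Z)\},$$
which is at most $C\sqrt n$ in absolute value by Lemma S1(a) and (c). Taking $a=\nabla g$ and combining the two bounds gives, uniformly in $h$,
$$\|\nabla G\|^2\le Cn^{3/2}m^{1/2}=o(n^2).$$

By Lemma S1(b), the drift of $H$ is $1/2$-Lipschitz. Gronwall's inequality shows that $H_t$ is a $(te^t)^{1/2}$-Lipschitz function of the path $\tilde B$ in the Cameron–Martin norm. The Gaussian Poincaré inequality then gives $\mathrm{var}\{G(H_t)\}\le te^t\sup\|\nabla G\|^2$.

For fixed $T$, the quadratic variation $Q_T=\int_0^TG(H_t)\,dt$ is thus at most $nT$ and satisfies $Q_T=\mathrm{var}(g_T)+o_P(n)$. The identity
$$E\exp\{\mathrm i\theta(g_T-g_0)/\sqrt n+\theta^2Q_T/(2n)\}=1$$
shows that $(g_T-g_0)/\sqrt n$ has characteristic function $\exp\{-\theta^2\mathrm{var}(g_T)/(2n)\}+o(1)$. By (4), $E(F-g_T)^2=\sigma^2-\mathrm{var}(g_T)\le4ne^{-T/8}$. Since $\sigma^2\asymp n$, letting $n\to\infty$ and then $T\to\infty$ completes the proof. $\square$

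### S4 Proof of Theorem 2

Now let $\Theta=C\Lambda\sqrt m\,\ell^2\ge\Lambda$, as in Proposition S1 before rescaling. Put $T=16x$ and $\eta=16\Theta x$. The upper bound on $x$ ensures $\eta\le1$. Let $W_t=E(W\mid\mathcal F_t)$, let $Q_t$ be its quadratic variation matrix, and let $\Sigma_t=\mathrm{cov}(W\mid\mathcal F_t)$.

For a unit vector $a$, equation (3) shows that $N_t=a^\top(Q_t+\Sigma_t)a$ is a continuous martingale with $N_0=1$. Proposition S1 gives $d\langle N\rangle_t\le\Theta^2N_t\,dt$. Stop $N$ when $|N_t-1|=\eta$. Its quadratic variation up to time $T$ is then at most $2\Theta^2T$, so the exponential martingale inequality gives
$$P(|N_T-1|\ge\eta)\le2\exp\{-\eta^2/(4\Theta^2T)\}=2e^{-4x}.$$
A union bound over a $1/4$-net of size $9^p\le e^{3x}$ yields $\|Q_T+\Sigma_T-I\|\le2\eta$, except with probability $2e^{-x}$.

By (4),
$$E\|W-W_T\|^2=E\,\mathrm{tr}\,\Sigma_T\le4pn\Lambda^2e^{-2x}\le4\Lambda^2e^{-x}.$$
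Since $\Lambda^2\le\eta$, Markov's inequality shows that, except with probability $Ce^{-x}$,
$$\|W-W_T\|\le\sqrt\eta,\qquad\|Q_T-I\|\le3\eta.\tag{10}$$

Let $\nu$ be the minimum of $T$ and the first time at which $\|Q_t\|=1+4\eta$. For an independent $\xi'\sim\mathcal N(0,I_p)$, define
$$\xi=(1+4\eta)^{-1/2}\big[W_\nu+\{(1+4\eta)I-Q_\nu\}^{1/2}\xi'\big].$$
Optional stopping of $\exp(\mathrm i\theta^\top W_t+\theta^\top Q_t\theta/2)$ shows that $\xi\sim\mathcal N(0,I_p)$. On the event (10), we have $\nu=T$ and
$$\|W-\xi\|\le\sqrt\eta+\sqrt{7\eta}\,\|\xi'\|+2\eta\|\xi\|.$$
Both Gaussian norms are at most $3\sqrt x$, except with probability $2e^{-x}$. Hence $\|W-\xi\|\le C\sqrt{\eta x}\le Cx\sqrt\Theta$ outside an event of probability $Ce^{-x}$. $\square$

### S5 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* The summand $\omega_{*,i}Y_i$ depends on at most $D+1$ assignments, and
$$\Delta_j(w_iY_i)\le C\,1\{i=j\}+C\Delta_jY_i,\qquad\Delta_j(\omega_{{\rm ind},i}Y_i)\le CA_{ij}+CD\,\Delta_jY_i .$$
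So $n\hat\tau_*$ is $(D+1,CD_*)$-local, and (i) follows from Theorem 1(i).

For (ii), at most $n\sqrt{\rho_n}$ units have in-degree above $n\sqrt{\rho_n}$. Let $F'$ be their contribution to $n\hat\tau_{\rm dir}$. Assumption 3 gives $\mathrm{Lip}(F')\le C$ and $\sum_j\Delta_jF'\le Cn\sqrt{\rho_n}$. Hence $\mathrm{var}(F')=o(n)$ by Lemma S1(d). Theorem 1(ii) applies to the remaining sum.

For (iii), Theorem 1(ii) covers bounded $D$. By passing to subsequences, it suffices to consider $D\to\infty$. Let $\hat b=A^\top Y$ and $b=E\hat b$. Assumption 3 gives
$$\Delta_k\hat b_j\le C,\qquad\sum_k\Delta_k\hat b_j\le CD,\qquad\sum_j\Delta_k\hat b_j\le CD.\tag{11}$$
By Lemma S1(d), $\mathrm{var}(\hat b_j)\le CD$.

Write $n\hat\tau_{\rm ind}=b^\top w+F''$, with $F''=w^\top(\hat b-b)$. Flipping $Z_k$ changes $F''$ by at most
$$\sum_i|\omega_{{\rm ind},i}|\,\Delta_kY_i+C(|\hat b_k-b_k|+1).$$
Lemma S1(b) gives $E\omega_{{\rm ind},i}^2\le CD$, so this expression has $L^2$ norm at most $C\sqrt D$. By Lemma S1(d),
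$$\mathrm{var}(F'')\le CnD=o(nD^2).\tag{12}$$
The term $b^\top w$ is $(1,CD)$-local, and Theorem 1(ii) finishes the proof. $\square$

*Proof of Theorem 4.* Take $J=n/(2k)$ disjoint cliques, each consisting of $k$ pairs. In clique $l$, let $S_l$ be the sum of $2Z_j-1$ over the first members of the pairs. For $i$ in that clique, set $Y_i=(2Z_i-1)|S_l|/k$. Assumption 3 holds with constant 6.

Under either design, $n\hat\tau_{\rm dir}=4\sum_l|S_l|$, where the $S_l$ are independent sums of $k$ fair signs. The moments of $|S_l|/\sqrt k$ converge to those of a half-normal variable. For $k\ge k_0$, it follows that $\mathrm{var}|S_l|\asymp k$, and that the standardized $|S_l|$ has third moment $\mu_3\ge c$ and bounded fourth moment.

Let $X$ be the standardized estimator, let $\xi\sim\mathcal N(0,1)$, and let $\psi(x)=xe^{-x^2/2}$, for which $E\psi'''(\xi)\ne0$. Replace the summands of $X$ one at a time by normal variables. Each step contributes $\mu_3J^{-3/2}E\psi'''(X')/6+O(J^{-2})$, where $X'$ is the sum of the other terms. A second replacement argument gives $E\psi'''(X')=E\psi'''(\xi)+O(J^{-1/2})$. Therefore
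$$E\psi(X)-E\psi(\xi)=\frac{\mu_3}{6\sqrt J}\,E\psi'''(\xi)+O(J^{-1}).$$
The left side is at most $d_K(X)\int|\psi'|$ in absolute value. So $d_K(X)\ge c/\sqrt J$ for all $J$ above an absolute constant. For smaller $J$, the variable $X$ is bounded below by an absolute constant, which gives $d_K(X)\ge c$. Finally, $1/J\asymp D/n$. $\square$

### S6 Proof of Theorem 5

Let $\sigma=n\,\mathrm{sd}(\hat\tau_*)$. Normality follows from Theorem 1(ii) in (A) and from Theorem 3 in (B) and (C). It remains to study $\widehat{\rm se}$.

**(A)** Let $\hat V$ be the expression inside the brackets. Direct calculation gives
$$E\hat V=\sigma^2+\frac12\sum_{i,k}\ \sum_{t,t':\,\pi_{ik}(t,t')=0}\pi_i(t)\pi_k(t')\{f_i(t)+f_k(t')\}^2\ge\sigma^2.$$
Put $\gamma_{ik}=\max_{t,t'}|\pi_{ik}(t,t')-\pi_i(t)\pi_k(t')|$. For fixed $i$ and $t$, there are values $t_k$ and signs such that $\Psi=\sum_k\pm1\{T_k=t_k\}$ satisfies
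$$\sum_k\max_{t'}|\pi_{ik}(t,t')-\pi_i(t)\pi_k(t')|=\mathrm{cov}(1\{T_i=t\},\Psi).$$
Since $\mathrm{Lip}(\Psi)\le s$, Lemma S1(c) bounds this covariance by $s\sqrt m$. Summing over $t$ gives $\sum_k\gamma_{ik}\le Cs$.

The $(i,k)$ term of $\hat V$ depends only on $(T_i,T_k)$. It is at most $C\gamma_{ik}$ in absolute value, by the lower bound on nonzero probabilities. Define it as zero on impossible patterns. Then $\mathrm{Lip}(\hat V)\le Cs^2$ and $|\hat V|\le Cns\le CMs^2$. Since $\sigma^2\gtrsim Ms^2$, Lemma S1(c) gives (1), and $\hat V=O(\sigma^2)$.

**(B)** Lemma S1(b) and (12) give
$$|n\,\widehat{\rm se}-\sigma|\le C\|\hat b-b\|+C\sqrt{nD}.$$
By (11), $\|\hat b-b\|^2$ has mean at most $CnD$ and Lipschitz constant at most $CD^2$. Since $\sigma^2\gtrsim nD^2$ and $D\to\infty$, Lemma S1(c) gives (1) and consistency.

**(C)** Put $\bar Y_i(t)=E\,Y_i(t,Z_{-i})$ and $\tilde Y_i(z)=Y_i(z)-\bar Y_i(z_i)$. By Lemma S1(d),
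$$\sum_iE\,\tilde Y_i(t,Z_{-i})^2=o(n),\qquad t=0,1.$$
Write $n\hat\tau_{\rm dir}=F_0+F_1$, with $F_0=\sum_iw_i\bar Y_i(Z_i)$ and $F_1=\sum_iw_i\tilde Y_i$.

Each term of $F_0$ is affine in $Z_i$, so
$$\mathrm{var}(F_0)\le\lambda\sum_iE\{w_i^2\bar Y_i(Z_i)^2\}=\lambda E\sum_iw_i^2Y_i^2+o(n).$$
Flipping $Z_j$ changes $F_1$ by at most $L/\underline r+C\sum_{t=0,1}|\tilde Y_j(t,Z_{-j})|$. Lemma S1(d) therefore gives $\mathrm{sd}(F_1)\le\sqrt n\,\{L/\underline r+o(1)\}$.

Finally, $\sum_iw_i^2Y_i^2$ is at most $Cn$ and has a bounded Lipschitz constant. Since $\sigma\le\mathrm{sd}(F_0)+\mathrm{sd}(F_1)$ and $\sigma^2\gtrsim n$, Lemma S1(c) gives (1). $\square$

### S7 Proofs of Theorems 6 and 7

*Proof of Theorem 6.* Let $W_0=(F-\beta^\top U)/(1-R^2)^{1/2}$. The vector $(W_0,U)$ has identity covariance, and its unit linear combinations are $(m,C\Lambda)$-local.

Since $1=\mathrm{var}(F)\le n\Lambda^2$, the condition $\gamma_n\to0$ gives $\varrho\ge n^{-1/4}$ and $p\le n^{1/8}$ eventually. Hence
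$$q:=P(\xi\in\mathcal A)\ge(c\varrho/\sqrt p)^p\ge e^{-Cp\log n}.$$
Apply Theorem 2 with $x=C'p\log n$, taking $C'$ large. Its upper bound on $x$ holds because $x\Lambda\sqrt m\,(\log n)^2\le C\gamma_n^2$. Outside an event of probability $q/n$, we obtain
$$\|(W_0,U)-(\xi_0,\xi)\|\le\epsilon\varrho,\qquad\epsilon=C\gamma_n/p.$$

When this bound holds, $|F-\zeta|\le\epsilon$. Convexity also gives
$$\xi\in(1-\epsilon)\mathcal A\ \Rightarrow\ U\in\mathcal A\ \Rightarrow\ \xi\in(1+\epsilon)\mathcal A.$$
For $t\ge1$, dilating a set by $t$ multiplies its Gaussian measure by at most $t^p$. The events $\{U\in\mathcal A\}$ and $\{\xi\in\mathcal A\}$ therefore differ on a set of probability at most
$$q\{(1+\epsilon)^p-(1-\epsilon)^p+1/n\}\le Cq\gamma_n.$$
Given $\xi$, the variable $\zeta$ has a bounded density. Dividing by $q$ proves the first claim.

For coverage, $P(U\in\mathcal A)\ge q/2=e^{-o(n)}$, so the event in (1) has vanishing conditional probability. The inequality of Khatri (1967) and Šidák (1967) states that a symmetric slab and a symmetric convex set are nonnegatively correlated under a centered Gaussian law. It gives $P(|\zeta|\le t\mid\xi\in\mathcal A)\ge2\Phi(t)-1$, which completes the proof. $\square$

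*Proof of Theorem 7.* Condition on the folds, on the assignments outside $\mathcal I_k$, and on any independent randomness of the algorithm. Then $\hat y^{(k)}$ is fixed, and $Z_{\mathcal I_k}$ follows a stratified design. For $j\in\mathcal I_k$, the conditional mean of $w_j$ is $\bar w_j$. This proves unbiasedness.

Let $u=A_*^\top y^{\rm ora}$ and $\hat u^{(k)}=A_*^\top\hat y^{(k)}$. Then
$$n(\hat\tau_*^{\rm ora}-\hat\tau_*^{\rm adj})=\sum_k\sum_{j\in\mathcal I_k}(w_j-\bar w_j)(\hat u^{(k)}_j-u_j)-\sum_j\bar w_ju_j .$$
Apply Lemma S1(b) conditionally within each fold, and the Cauchy–Schwarz inequality across folds. The first term then has second moment at most $CKnD_*^2\mathcal E_n$.

The weights sum to zero in each stratum. So the second term equals $\sum_jw_j(\bar u_j-\tilde u_j)$, where $\bar u_j$ is the mean of $u$ in the stratum–fold cell of $j$ and $\tilde u_j$ is its stratum mean. Given the folds, its second moment is at most $C\sum_j(\bar u_j-\tilde u_j)^2$.

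Unsplit strata contribute zero to this sum. Each cell of a split stratum is a simple random sample given its size, so it contributes at most $\|u\|_\infty^2\le CD_*^2$ in expectation. There are at most $Kn/s_n$ such cells, and the stated bound follows.

It remains to replace $y^{\rm ora}$ by $\hat y$ in the standard error. The expression $\hat V$ in (A), the quantity $n^2\widehat{\rm se}^2$ in (B), and the sum $\sum_iw_i^2Y_i^2$ in (C) are quadratic forms in the outcomes with operator norm $O(D_*^2)$. The replacement therefore changes each by $o_P(nD_*^2)$, which is negligible relative to $n^2\mathrm{var}(\hat\tau_*^{\rm ora})$. $\square$
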